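\documentclass{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\CO}{\mathcal O}\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}\newcommand{\CC}{\mathcal C}
\newcommand{\Fp}{\mathfrak p}\newcommand{\Fpb}{\bar{\mathfrak p}}
\newcommand{\Fa}{\mathfrak a}\newcommand{\Fb}{\mathfrak b}
\newcommand{\Bg}{\mathbf g}\newcommand{\BG}{\mathbf G}
\newcommand{\BX}{\mathbf X}\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}\newcommand{\ph}{\varphi}
\newcommand{\ur}{\mathrm{ur}}\newcommand{\fin}{\mathrm{fin}}
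\newcommand{\Nm}{\mathrm{Nm}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}[1]{\langle #1\rangle}

\begin{document}

\title{Anticyclotomic $p$-adic $L$-functions without Ichino's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Collins's formula for the anticyclotomic $p$-adic
$L$-function $\CL(f,\Xi^{-1})$ in terms of $p$-adic Petersson products of CM
families. The triple product that occurs is an off-diagonal entry of a
$2\times2$ matrix of rank one, whose diagonal entries are classical
Rankin--Selberg integrals. The proof needs neither Ichino's nor Waldspurger's
formula, no integrals of matrix coefficients, and no main conjecture.

\medskip\noindent\textsc{R\'esum\'e.}
Nous d\'emontrons bri\`evement la formule de Collins pour la fonction $L$
$p$-adique anticyclotomique $\CL(f,\Xi^{-1})$. Le produit triple qui y figure
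est un coefficient d'une matrice de rang un, dont la diagonale est form\'ee
d'int\'egrales de Rankin--Selberg classiques.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a newform and $\Xi$ an anticyclotomic family of Hecke characters of
an imaginary quadratic field. The central values of the twists of $f$ by the
members of $\Xi$ are interpolated by a $p$-adic $L$-function, of the kind
studied by Bertolini, Darmon and Prasanna \cite{BDP}. Collins \cite{Col} showed
that this function is, up to explicit constants, a product of two $p$-adic
Petersson products formed from $f$ and two CM Hida families. Our aim is to
prove his theorem by simpler means.

Collins starts from Ichino's formula \cite{Ich}. He evaluates its local
integrals case by case, using \cite{Woo,Hu,NPS} and a computation of his own,
and controls denominators with the main conjecture for imaginary quadratic
fields. Hsieh \cite{Hsi} treats general triples of Hida families, again through
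Ichino's local integrals. The work closest to ours is that of Cai, Fan and Jiang
\cite{CFJ}. They use a seesaw to write the triple product period of two CM forms
as a product of two toric periods, and prove the matching identity for local
integrals of matrix coefficients. There the link with $L$-values is still
supplied by the formulas of Ichino and Waldspurger. We use the same seesaw, but
never evaluate a toric period.

\subsubsection*{Notations and conventions.}
We fix an odd prime $p$ and an isomorphism $\C\cong\C_p$. The field
$K=\Q(\sqrt{-d})$ has odd discriminant $-d$, and $p=\Fp\Fpb$ splits in it, with
$\Fp$ the prime given by $K\subset\C_p$. We write $\CO$, $\Cl$, $h_K$, $w_K$,
$\chi_K$ and $\Nm$ for its ring of integers, class group, class number, number
of units, quadratic character and norm. Put $y=\operatorname{Im}z$,
$\e(z)=e^{2\pi iz}$ and $\Pi(A)=\prod_{q\mid A}(1+q^{-1})$. Petersson products
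are divided by the volume of the modular curve, which is $\frac\pi3A\,\Pi(A)$
for $\Gamma_0(A)$. The Maass--Shimura operator in weight $w$ is
$\delta=\frac1{2\pi i}\frac{\partial}{\partial z}-\frac w{4\pi y}$, and
$\delta^u$ is its $u$-fold iterate.

A Hecke character has \emph{type} $(w,w')$ if
$\chi(x\CO)=\chi_\fin(x)x^w\bar x^{w'}$. It has \emph{trivial central character}
if $\chi_\fin$ is trivial on $\Z$. Suppose this holds, the type is $(w,0)$ with
$w\geq0$, the conductor is an integer $C$ prime to $d$, and $\chi$ does not
factor through the norm. Then $g_\chi=\sum_\Fa\chi(\Fa)\e(\Nm(\Fa)z)$ is a
newform of weight $w+1$, level $dC^2$ and character $\chi_K$. Its coefficients
are real, because $\chi(\bar\Fa)=\overline{\chi(\Fa)}$. For $\chi=1$ we add the
constant term $h_K/w_K$, and get the weight one Eisenstein series $g_1=E$.

\subsubsection*{The anticyclotomic $p$-adic $L$-function.}
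The data are those of \cite[\S2.4, \S6.3]{Col}:
\begin{itemize}
\item a newform $f=\sum a_r\e(rz)$ of weight $k$, trivial character and level
$N=N_0p^{r_0}$ prime to $d$, where $p\nmid N_0$ and $r_0\ge0$;
\item a Hecke character $\xi_a$ of type $(a-1,k+1-a)$ with $a$ odd, with trivial
central character, whose conductor is an integer $c$ prime to $pdN$;
\item an inert prime $\ell\nmid2pdcN$, and a Hecke character $\psi_a$ of type
$(a-1,0)$ with trivial central character, whose finite part $\nu$ has conductor
$\ell^n$ and satisfies $\nu^2\neq1$.
\end{itemize}
As $\ell$ is odd, $\nu^2$ also has conductor $\ell^n$. Put $M=c^2N$ and
$M_0=c^2N_0$. Let $\varkappa$ be a Hecke character of type $(1,0)$ and conductor
$\Fp$, with values in a group $\Gamma'\cong\Z_p$ of $p$-adic units containing
$1+p\Z_p$. Call an integer $m$ \emph{admissible} if $m>k$ and
$m\equiv a\pmod{p-1}$. For such $m$, the families $\Psi$, $\Xi$, $\Phi$
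specialize to the primitive characters
\[
\psi_m=\psi_a\varkappa^{m-a},\qquad \xi_m=\xi_a(\varkappa^2/\Nm)^{m-a},\qquad
\ph_{m-k}=\psi_m/\eta .
\]
Here $\eta=\psi_m^2\xi_m^{-1}\Nm^{k+1-m}$ has type $(k,0)$ and does not depend
on $m$. For a large enough finite extension $F/\Q_p$, put
$\CI=\CO_F[[\Gamma']]$ and $\CI^\ur=\widehat\CO_F^{\ur}[[\Gamma']]$. Let $P_m$
be the specialization $[\gamma]\mapsto\gamma^m$.

Let $\Omega=\Omega_p/\Omega_\infty$ be the ratio of the CM periods (see
\S\ref{sec:hida}). Let $\CE(T)$ be $1-a_pT+p^{k-1}T^2$ if $r_0=0$, and $1-a_pT$
otherwise. For $\chi$ of type $(k+u,-u)$ with $u\ge0$, set
\[
\tilde L(\chi)=u!\,(k+u-1)!\,L(f,\chi^{-1},0),\qquad
L^\circ(\chi)=w_K\,\Omega^{2k+4u}\Big(\frac{\pi}{2\sqrt d}\Big)^{k+2u-1}\tilde L(\chi).
\]
The $p$-adic values in the theorem are
\begin{align*}
L_p(f,\xi_m^{-1},0)&=c^{2m-k+2}\big(p^{k/2}\xi_m(\Fpb)^{-1}\big)^{r_0}\,
\CE\big(\xi_m(\Fpb)^{-1}\big)^2\,L^\circ(\xi_m),\\
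L_p^*(f,\eta^{-1},0)&=(c\ell^{2n})^{k+4}\,p^{kr_0/2}\,L^\circ(\eta).
\end{align*}

\begin{defn}
$\CL(f,\Xi^{-1})$ is the element of $\CI^\ur[1/p]$ whose value at $P_m$ is
$L_p(f,\xi_m^{-1},0)$ for all admissible $m$.
\end{defn}

It is unique by the Weierstrass preparation theorem. We do not assume that it
exists.

\subsubsection*{The triple product formula, classically.}
Let $B=K\oplus Kj$ be a quaternion algebra. By the seesaw,
$\g{fg_\ph,g_\psi(Mz)}$ is a period of a theta lift of $f$ to
$B^\times\times B^\times$, against the pair of characters $(\xi,\eta)$. By
multiplicity one, the relevant part of the lift is a pure tensor. So the four
periods against $(\xi,\xi)$, $(\xi,\eta)$, $(\eta,\xi)$ and $(\eta,\eta)$ form a
matrix of rank at most one, apart from a Hecke eigenvalue at $\ell$. On the
diagonal $g_\ph$ is replaced by an Eisenstein series, and the period is a
Rankin--Selberg integral. The vanishing of the determinant is then the formula
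we want, constants included.

Using the seesaw on the diagonal is Waldspurger's idea \cite{Wal}. Related uses
of it appear in \cite{HK,Pra,Hid06,BDP}, and the orders we use are those of
Gross \cite{Gro}. What we add is the comparison of the four entries. It makes it
unnecessary to normalize the lift, or even to know that the lift is nonzero.

\subsubsection*{The $\Lambda$-adic theory.}
The Euler factor at $p$ comes from a few applications of
$U(F_1\cdot VF_2)=UF_1\cdot F_2$, in the manner of Darmon and Rotger
\cite[\S4]{DR}. To show that the $p$-adic Petersson product has no poles, we move
$\eta$. This translates any pole, while the possible denominators stay fixed.
Playing off divisors that depend on different variables is a device we take from
Hida and Tilouine \cite{HT93}.

\subsubsection*{Our results.}
Let $\alpha_\ell\ell^{(k-1)/2}$ be a root of the Hecke polynomial of $f$ at
$\ell$, and put
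\[
(*)_{f,\ell}=\Big(\sum_{i=0}^n\alpha_\ell^{2i-n}-\frac1\ell\sum_{i=1}^{n-1}\alpha_\ell^{2i-n}\Big)^2 .
\]
Let $\CC\in\CI^\times$ be the unit with
$P_m(\CC)=\eta(\Fpb)^{r_0}\,2^2\ell^{2n(k+5)}/N_0^{m+3}$ for admissible $m$. It
exists because $\eta(\Fpb)$ is a $p$-adic unit and $P_m([\gamma])=\gamma^m$,
where we take for $\gamma$ the projection of $N_0$ to $1+p\Z_p$. Collins's two
$p$-adic Petersson products are recalled in \S\ref{sec:hida}.

\begin{thm}\label{thm:main}
The elements $\g{f\Bg_\Phi,\Bg_\Psi}$ and
$\g{f^\rho\Bg_{\Phi^\rho},\Bg_{\Psi^\rho}}$ are equal and lie in $\CI^\ur[1/p]$.
They vanish if $(*)_{f,\ell}\,L_p^*(f,\eta^{-1},0)=0$. Otherwise
$\CL(f,\Xi^{-1})$ exists, and
\[
\CL(f,\Xi^{-1})=\frac{1}{(*)_{f,\ell}\cdot L_p^*(f,\eta^{-1},0)}\cdot\CC\cdot
\g{f\Bg_\Phi,\Bg_\Psi}\,\g{f^\rho\Bg_{\Phi^\rho},\Bg_{\Psi^\rho}} .
\]
\end{thm}

This is the main theorem of \cite{Col}, in the ring where it is asserted there.
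It holds for every $r_0$, with no Heegner hypothesis and no hypothesis on
residual representations.

\begin{rem}
A few constants are not consistent throughout \cite{Col}, and we have settled
them as follows.
\begin{enumerate}
\item The term $(*)_{f,\ell}$ is a square, as in the local formula of his \S2.2.
\item The conductor factors $c$ and $c\ell^{2n}$ above are the ones he uses in
\S6.4.
\item The exponent of $\eta(\Fpb)$ is $r_0$, and $L_p^*$ needs the factor
$p^{kr_0/2}$, which is $1$ when $p\nmid N$.
\item Our normalizing element $H$ has the values that he computes with
(Lemma~\ref{lem:H}). The element displayed in his \S5.5 is $(1-\ell^{-2})H$.
Using it would multiply each Petersson product by $1-\ell^{-2}$.
\end{enumerate}
\end{rem}

\section{An explicit triple product formula for CM forms}

\subsection{Statement, and a Rankin--Selberg integral}

Let $t\ge s\ge0$ be even integers and $m=k+s+t+1$. Let $\psi$ and $\ph$ be Hecke
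characters with trivial central character, of types $(m-1,0)$ and $(t-s,0)$ and
conductors $\ell^n$ and $c\ell^n$, whose finite parts at $\ell$ are $\nu$ and
$\nu^{-1}$. Within this section we put
\[
\xi=\psi\ph\,\Nm^{-t},\qquad \eta=\psi\ph^{-1}\Nm^{-s}.
\]
These have types $(k+t,-t)$ and $(k+s,-s)$, and conductors $c$ and $c\ell^n$.

\begin{thm}\label{thm:triple}
We have
\[
\g{f\cdot\delta^sg_\ph,\,g_\psi(Mz)}^2=
\frac{3^2\,(*)_{f,\ell}\,\tilde L(\xi)\,\tilde L(\eta)}
{\pi^{2m+2}\,2^{4m-2}\,d\,\ell^{2n}\,M^{m+1}\,\Pi(dM\ell)^2}.
\]
\end{thm}

For $s=0$ this is Collins's explicit form of Ichino's formula. Other values of
$s$ cost nothing extra, and are used only in \S\ref{sec:poles}.

All Petersson products of modular forms in this section are real, since the
forms have real coefficients. We use the following standard fact.
\begin{itemize}
\item[(N)] Let $q$ be a prime dividing the level of a newform but not the
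conductor of its character. Then the newform is orthogonal to every smooth form
of moderate growth, of the same weight and character, whose level is divisible
by a smaller power of $q$.
\end{itemize}
Indeed, its trace to the lower level is zero.

\begin{lem}\label{lem:RS}
Let $\chi$ have type $(k+u,-u)$ with $u\geq0$ even, trivial central character,
and conductor an integer $C$ prime to $dN$. Put $g=g_{\chi\Nm^u}$ and $A=NC^2$.
Then
\[
(4\pi)^{2u}A^u\,\g{g,\,f\cdot(\delta^uE)(Az)}=
\frac{3\,\tilde L(\chi)}{2\pi^2\sqrt d\,(4\pi)^k\,A\,\Pi(dA)} .
\]
\end{lem}

\begin{proof}
Consider the series, continued analytically in $\sigma$,
\[
E_u(z,\sigma)=\frac{\sqrt d}{4\pi}\sum_{(x,x')\in\Z^2\setminus0}
\frac{\chi_K(x')}{(dxz+x')^{1+2u}}\Big(\frac{y}{|dxz+x'|^2}\Big)^{\sigma-u}.
\]
Hecke's formula says that $E_0(z,0)=E$ \cite[\S7.2]{Miy}. In weight one,
$\delta^uy^\sigma=(\sigma+1)\cdots(\sigma+u)(4\pi)^{-u}y^{\sigma-u}$. Hence
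$\delta^uE=u!\,(4\pi)^{-u}E_u(z,0)$.

Let $A'>1$ divide $A$. The terms of $E_u(Az,\sigma)$ with $A'\mid x'$ sum to a
multiple of $E_u(Az/A',\sigma)$. By (N), applied to $f$ or to $g$, they
contribute nothing to the Petersson product. By M\"obius inversion we may
therefore keep only the terms with $(x',A)=1$. Their sum is
$\frac{\sqrt d}{2\pi}A^{\sigma-u}L^{(A)}(1+2\sigma,\chi_K)$ times the series over
$\Gamma_\infty\backslash\Gamma_0(dA)$ formed from $y^{\sigma-u}$. Writing
$g=\sum b_r\e(rz)$ and unfolding, we get
\[
\g{f\cdot E_u(Az,\sigma),g}=\frac{3}{\pi dA\,\Pi(dA)}\cdot\frac{\sqrt d}{2\pi}A^{\sigma-u}
\frac{\Gamma(\sigma+k+u)}{(4\pi)^{\sigma+k+u}}\cdot
L^{(A)}(1+2\sigma,\chi_K)\sum_r\frac{a_rb_r}{r^{\sigma+k+u}} .
\]
The levels of $f$ and $g$ are coprime. So by Rankin's identity
\cite[Lemma 1]{Shu} the last two factors multiply to
$L(f\times g,\sigma+k+u)=L(f,\chi^{-1},\sigma)$, bad Euler factors included. Now
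put $\sigma=0$.
\end{proof}

\subsection{Theta series and the seesaw}

For the rest of this section, a Hecke character $\chi$ evaluated on ideles means
the associated unitary idele class character. For type $(w,0)$ its component at
infinity is $(x/|x|)^{-w}$. All our characters are then trivial on
$\A_\Q^\times$, so $\chi(\bar\tau)=\chi(\tau)^{-1}$, and we have $\xi=\psi\ph$
and $\eta=\psi/\ph$. Let $[K]$ be the group of idele classes of absolute value
one, with total measure $1$. For a Schwartz function
$\phi=\phi_\fin\otimes\phi_\infty$ on the adelic points of a quadratic space
$(V,Q)$, put
\[
\phi^z(x)=\phi_\fin(x_\fin)\,\phi_\infty(\sqrt y\,x_\infty)\,
\e\big(Q(x_\infty)\operatorname{Re}z\big).
\]

\subsubsection*{Binary theta series.}
Take $V=K$. Say that $\phi$ is \emph{$\chi$-equivariant} if
$\phi(\tau^{-1}x)=\chi(\tau)\phi(x)$ for $\tau\in\widehat\CO^\times\times S^1$.
In that case put
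\[
\vartheta_\chi(z;\phi)=\frac{h_K}{w_K}\int_{[K]}\chi(\tau)^{-1}\sum_{x\in K}\phi^z(\tau^{-1}x)\,d\tau .
\]
The integrand depends only on the ideal class of $\tau$. Let
$\phi_\chi=\prod_q\phi_{\chi,q}$, where $\phi_{\chi,q}$ is $\one_{\CO_q}$ if
$\chi$ is unramified at $q$, and $\chi_q^{-1}\one_{\CO_q^\times}$ otherwise. For
$u,u'\ge0$ define a function on $\C$ by
\[
G_{u,u'}(Y)=e^{-2\pi|Y|^2}\cdot(\partial_Y-4\pi\bar Y)^{u'}(\partial_{\bar Y}-4\pi Y)^{u}\,1 .
\]
The two operators commute, so $G_{u',u}(Y)=G_{u,u'}(\bar Y)$. If $u\ge u'$ and
$\chi$ has type $(u-u',0)$, then
\begin{equation}\label{eq:binary}
\vartheta_\chi(z;\phi_\chi\otimes G_{u,u'})=
\vartheta_{\chi^{-1}}(z;\phi_{\chi^{-1}}\otimes G_{u',u})=
(-4\pi)^{u+u'}y^{(u+u')/2}\,\delta^{u'}g_\chi(z).
\end{equation}
The first equality is the substitution $(\tau,x)\mapsto(\bar\tau,\bar x)$. For
the second, put
$p_0(T)=\sum_i\binom{u'}i\frac{u!}{(u-u'+i)!}(-4\pi T)^i$. Then
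\[
G_{u,u'}(Y)=(-4\pi)^uY^{u-u'}p_0(|Y|^2)e^{-2\pi|Y|^2},\qquad
(-4\pi y)^{u'}\delta^{u'}\e(rz)=p_0(ry)\e(rz),
\]
the latter in weight $u-u'+1$. Now group the terms of $\vartheta_\chi$ by the
ideal of $\tau^{-1}x$. We also note that replacing $\phi_\fin(x)$ by
$\phi_\fin(x/A)$, for an integer $A>0$, replaces $z$ by $A^2z$ in
$\vartheta_\chi$.

\subsubsection*{Quaternionic theta series.}
For each class of $\Cl/\Cl^2$ choose an ideal $\Fb$ in it, prime to $d\ell$.
Choose an idele $b$ of absolute value one that generates $\Fb$, with
$\Nm(b_\ell)=N\,\Nm(\Fb)$. This is possible since every unit of $\Z_\ell$ is a
norm. Let
\[
B=B_b=K\oplus Kj,\qquad j^2=N\,\Nm(\Fb),\qquad jx=\bar xj,
\]
with reduced norm $Q$. Put $J_q=b_q^{-1}j$ at finite places and
$J_\infty=(\sqrt N\,b_\infty)^{-1}j$. Then $J_q^2\in N\Z_q^\times$ and
$J_\ell^2=J_\infty^2=1$. We write elements of $B_\A$ as $X+YJ$ with
$X,Y\in\A_K$, and put $(\phi_1\otimes\phi_2)(X+YJ)=\phi_1(X)\phi_2(Y)$.

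A pair $\gamma=(\gamma_1,\gamma_2)$ in $B_\A^\times\times B_\A^\times$ acts by
$(\gamma\phi)(x)=\phi(\gamma_1^{-1}x\gamma_2)$. Its similitude is
$Q(\gamma_1)/Q(\gamma_2)$. Suppose that $\phi_\infty$ is a polynomial times
$e^{-2\pi(|X|^2+|Y|^2)}$, of weight $k$ for the Weil representation. For $\gamma$
whose similitude has absolute value one and is positive at infinity, put
\[
\Theta(\phi)(\gamma)=\Big\langle y^{1-k/2}\sum_{x\in B}(\gamma\phi)^z(x),\ f\Big\rangle .
\]
This is Shimizu's theta lift, written classically. The map $\Theta$ commutes with
pairs $\gamma$ of similitude in $\widehat\Z^\times$, and with the trace zero part
of the Lie algebra of each factor $B_\infty^\times$. Since $\ell\nmid N$, it is
invariant under the Weil action of $\SL_2(\Z_\ell)$ on $\phi$. Let $\pi_f$ be the
unitary automorphic representation of $f$. We quote three facts from
representation theory.
\begin{itemize}
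\item[(R1)] If $\pi_f$ has a Jacquet--Langlands transfer $\pi^B$ to $B^\times$,
then $\Theta(\phi)$ is the restriction of an automorphic form in
$\pi^B\otimes\pi^B$. Otherwise $\Theta=0$. See \cite{Shi}, \cite{HK} and
\cite[\S2.2]{YZZ}.
\item[(R2)] If $K_v$ is a field, each character of $K_v^\times$ occurs at most
once in $\pi^B_v$. See \cite{Tun,Wal,Gro}. At infinity this is the multiplicity
one of $\mathrm{SO}(2)$-types.
\item[(R3)] A generic irreducible representation of $\mathrm{GL}_2(\Q_q)$ of
conductor $q^i$ has exactly one line fixed by $K_1(q^i)$ \cite{Cas}.
\end{itemize}

For $F\in\pi^B$ put $\CP_\chi(F)=\int_{[K]}F(\tau)\chi(\tau)^{-1}d\tau$, and put
$\CP_{\chi,\chi'}(\phi)=(\CP_\chi\otimes\CP_{1/\chi'})\Theta(\phi)$.

\begin{lem}[Seesaw]\label{lem:seesaw}
There are a representative $b$ and a constant $c_K$ with the following property.
If $\phi_i$ is $\mu_i$-equivariant and $\phi_1\otimes\phi_2$ has weight $k$,
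then, for the algebra $B_b$,
\[
\big\langle y^{1-k/2}\,\vartheta_{\mu_1}(z;\phi_1)\,\vartheta_{\mu_2}(-N\bar z;\phi_2),\ f\big\rangle
=c_K\,\mu_2(b)\,\CP_{\mu_1\mu_2,\,\mu_1/\mu_2}(\phi_1\otimes\phi_2).
\]
\end{lem}

\begin{proof}
Take any representative $b$, and $\gamma=(\tau_1,\tau_2)\in[K]^2$. Put
$\tau'_1=\tau_1/\tau_2$ and $\tau'_2=\tau_1/(\bar\tau_2b)$. From
$\tau_1^{-1}(x_1+x_2j)\tau_2=\tau_1^{-1}\tau_2x_1+\tau_1^{-1}\bar\tau_2x_2j$ we
get
\[
\sum_{x\in B}(\gamma(\phi_1\otimes\phi_2))^z(x)=
\sum_{x_1\in K}\phi_1^z(x_1/\tau'_1)\sum_{x_2\in K}\phi_2^{-N\bar z}(x_2/\tau'_2).
\]
Moreover
$\mu_1(\tau_1')^{-1}\mu_2(\tau_2')^{-1}
=\mu_2(b)\,(\mu_1\mu_2)(\tau_1)^{-1}(\mu_1/\mu_2)(\tau_2)$.
As $\gamma$ varies, the ideal classes of $\tau_1'$ and $\tau_2'$ run uniformly
over the pairs whose ratio lies in $\Fb\,\Cl^2$. So the left side of the lemma is
the sum over all $b$ of the right side, with
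$c_K=(h_K/w_K)^2/[\Cl:\Cl^2]$.

For $q\mid d$ the representation $\pi_{f,q}$ is unramified. By (R1), a term
therefore vanishes unless $B_b$ splits at every such $q$, that is, unless
$N\,\Nm(\Fb)$ is a square modulo every $q\mid d$. By genus theory this holds for
at most one class in $\Cl/\Cl^2$.
\end{proof}

We fix this $b$ and $B$ from now on.

\subsection{A lattice computation at $\ell$}

In this subsection everything is local at $\ell$. Put
$\CO_i=\Z_\ell+\ell^i\CO$ and $T=\CO^\times/\CO_n^\times$. The group $T$ acts
simply transitively on $\mathbb P^1(\Z/\ell^n)$, and $|T|=\ell^n(1+\ell^{-1})$.
For a character $\mu$ of $T$, put
\[
\phi[\mu]=\sum_{x\in T}\mu(x)^{-1}\one_{x\CO_n}.
\]
If $\mu$ has conductor $\ell^n$, then $\phi[\mu]=\mu^{-1}\one_{\CO^\times}$. This
is because $\CO_n\cap\ell\CO=\ell\CO_{n-1}$ is stable under $\CO_{n-1}^\times$.
The function $\phi[1]$ equals $\ell^i$ on elements of valuation $0\le i<n$, and
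$|T|$ on $\ell^n\CO$. Hence
\begin{equation}\label{eq:phi1}
\phi[1]=\ell^n\one_{\ell^n\CO}+(\text{a combination of the }\one_{\ell^i\CO},\ 0\le i<n).
\end{equation}

Identify $B_\ell$ with $M_2(\Q_\ell)$ so that
$J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\iota:=\sqrt{-d}=\left(\begin{smallmatrix}0&1\\-d&0\end{smallmatrix}\right)$.
Put $\varpi=\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$,
$R_0=\CO+\CO J=M_2(\Z_\ell)$ and $R_i=\varpi^iR_0\varpi^{-i}$. Then
$R_i\cap K_\ell=\CO_{|i|}$ and $R_{-i}=\iota R_i\iota^{-1}$.

\begin{lem}\label{lem:ell}
Let $\mu_1,\mu_2$ be characters of $T$ such that $\chi=\mu_1\mu_2$ or
$\chi'=\mu_1/\mu_2$ has conductor $\ell^n$. Let $\CP$ be an
$\SL_2(\Z_\ell)$-invariant linear form on Schwartz functions on $B_\ell$, such
that $\CP((\tau,\tau')\phi)=\chi(\tau)\chi'(\tau')^{-1}\CP(\phi)$ for
$\tau,\tau'\in\CO^\times$. Then
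\[
\CP\big(\phi[\mu_1]\otimes\phi[\mu_2]\big)=(1+\ell^{-1})\,\CP(\one_{R_n}).
\]
\end{lem}

\begin{proof}
For $|i|<n$ the order $R_i$ is stable under $\CO_{n-1}^\times$ on both sides, so
$\CP(\one_{R_i})=0$. Also $\CP(\one_{R_{-n}})=\CP(\one_{R_n})$, since
$\chi(\iota)/\chi'(\iota)=\mu_2(-d)=1$.

Put $L_{x,x'}=x\CO_n+x'\CO_nJ$. The left side of the lemma is
\[
\sum_{x,x'\in T}\mu_1(x)^{-1}\mu_2(x')^{-1}\CP(\one_{L_{x,x'}}).
\]
The pair $(\tau,\tau')$ carries $L_{x,x'}$ to $L_{x\tau/\tau',\,x'\tau\tau'}$. So
each term depends only on the class of $x'/x$ in $T/T^2$. This group has order
two, and the class of $x$ is trivial exactly when $\Nm(x)$ is a square. It
remains to compute $\CP(\one_{L_{1,x}})$ for one $x$ in each class.

We have an orthogonal decomposition
$L_{1,x}=\Z_\ell[xJ]\perp\ell^n\iota\,\Z_\ell[xJ]$. The first summand is
self-dual, so its characteristic function is $\SL_2(\Z_\ell)$-invariant. Let
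$\phi'$ be the $\SL_2(\Z_\ell)$-average of the characteristic function of the
second.

Suppose that $\Nm(x)$ is not a square. Then the second plane is anisotropic.
Invariance under upper unipotent matrices forces $\phi'$ to be supported where
$Q$ is integral, which is the self-dual lattice $\iota\Z_\ell[xJ]$. Invariance
under the Fourier transform then makes $\phi'$ constant on this lattice. So the
average of $\one_{L_{1,x}}$ is a multiple of $\one_{R_0}$, and
$\CP(\one_{L_{1,x}})=0$.

Now take $x=1$. The second plane consists of the antidiagonal matrices. A Fourier
transform in the lower left entry turns the Weil representation into the linear
action of $\SL_2$ on $\Q_\ell^2$. It sends the characteristic function of the
antidiagonal part of $R_i$ to $\ell^i\one_{\ell^i\Z_\ell^2}$, and that of
$L_{1,1}$ to $\ell^{-n}\one_{\ell^n\Z_\ell\times\ell^{-n}\Z_\ell}$. On $\ell^i$
times a primitive vector, the average of
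$\one_{\ell^n\Z_\ell\times\ell^{-n}\Z_\ell}$ equals
\[
0\quad(i<-n),\qquad
|\mathbb P^1(\Z/\ell^{n-i})|^{-1}=\frac{\ell^{i-n}}{1+\ell^{-1}}\quad(-n\le i<n),\qquad
1\quad(i\ge n).
\]
Taking successive differences, we see that the average of $\one_{L_{1,1}}$ is a
combination of the $\one_{R_i}$ with $|i|\le n$. Both extreme coefficients are
$1/(\ell^n|T|)$. The sum is therefore
$\frac{|T|^2}2\cdot\frac2{\ell^n|T|}\,\CP(\one_{R_n})$, as claimed.
\end{proof}

\subsection{A matrix of rank one}

We now prove Theorem~\ref{thm:triple}. Let $\one_c$ be the characteristic
function of $c\widehat\CO$. Let $\one_c'$ be the same function with its component
at $\ell$ replaced by $\phi[1]$. We apply Lemma~\ref{lem:seesaw} four times, to
the data below, where $\chi=\mu_1\mu_2$ and $\chi'=\mu_1/\mu_2$.
\[
\begin{array}{c|c|c|c|c}
(\chi,\chi')&(\mu_1,\mu_2)&(u,u')&\phi_{1,\fin}&\phi_{2,\fin}\\\hline
(\xi,\xi)&(\xi,1)&(t,t)&\phi_\xi&\one_c\\
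(\xi,\eta)&(\psi,\ph)&(t,s)&\phi_\psi(\cdot/c)&\phi_\ph\\
(\eta,\xi)&(\psi,\ph^{-1})&(s,t)&\phi_\psi(\cdot/c)&\phi_{\ph^{-1}}\\
(\eta,\eta)&(\eta,1)&(s,s)&\phi_\eta&\one_c'
\end{array}
\]
In each row $\phi_{1,\infty}=X^{k+u+u'}e^{-2\pi|X|^2}$ and
$\phi_{2,\infty}=G_{u,u'}$. Write $\phi_{\chi\chi'}$ for $\phi_1\otimes\phi_2$,
and $Z_{\chi\chi'}$ for the common value of the two sides of
Lemma~\ref{lem:seesaw}. We first use the right side.

\begin{prop}\label{prop:rank}
We have
$Z_{\xi\eta}Z_{\eta\xi}=\dfrac{(*)_{f,\ell}}{\ell^n(1+\ell^{-1})}\,Z_{\xi\xi}Z_{\eta\eta}$.
\end{prop}

\begin{proof}
If $\pi^B$ does not exist, all four numbers vanish, so assume that it does. Let
$\phi^0$ have the same finite part as $\phi_{\xi\xi}$, and let
$\phi^0_\infty=X^ke^{-2\pi(|X|^2+|Y|^2)}$.

\emph{Step 1: the lift of $\phi^0$ is a pure tensor.}
For $q\mid d$ the character $\ph_q$ is unramified and trivial on $\Q_q^\times$.
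So $\ph_q^2=1$, and $\xi_q=\eta_q$. All four functionals
$\CP_\chi\otimes\CP_{1/\chi'}$ therefore factor through the projection
$\mathrm{pr}$ onto the $(\xi_q,\xi_q^{-1})$-eigenspace of
$K_q^\times\times K_q^\times$ for all $q\mid d$. We claim that
\[
\mathrm{pr}\,\Theta(\phi^0)=F\otimes F'\qquad\text{for some }F,F'\in\pi^B .
\]
It suffices to show that, at each place and in each factor, the transformation
law of this vector confines it to a space of dimension at most one.

If $K_v$ is a field, the vector is an eigenvector for $K_v^\times$ in each
factor. At $v\mid d$ this is due to the projection. At the other such places it
follows from the shape of $\phi^0_v$, because $K_v^\times$ is generated by the
center and by its maximal compact subgroup. So (R2) applies.

If $q$ splits, then $R=\CO_q+c\,\CO_qJ$ is an Eichler order of level
$c^2N\Z_q$, with diagonal $\CO_q$. On each side, $R^\times$ acts on $\phi_q^0$
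through the character $X+YJ\mapsto\xi_q(X)^{\pm1}$. Write
$\xi_q=(\mu,\mu^{-1})$. After conjugating $R$ to the standard Eichler order, a
vector with this law is a $K_1(c^2N)$-fixed vector of
$\pi_{f,q}\otimes\mu^{\mp1}$. As $(c,N)=1$, this twist has conductor exactly
$c^2N\Z_q$. So (R3) applies, and the claim follows.

\emph{Step 2: the four functions away from $\ell$.}
Left and right multiplication by the trace zero elements $\C J_\infty$ show that
\[
D=X\partial_{\bar Y}+Y\partial_{\bar X},\qquad D'=X\partial_Y+\bar Y\partial_{\bar X}
\]
come from the complexified Lie algebras of the first and second factor
respectively. Consider a polynomial in $X,Y,\bar Y$ multiplied by the Gaussian.
These operators act on the polynomial by $X(\partial_{\bar Y}-4\pi Y)$ and
$X(\partial_Y-4\pi\bar Y)$. Hence
$D^uD'^{u'}\phi^0_\infty=\phi_{1,\infty}\otimes\phi_{2,\infty}$ in each row.

At $q\mid c$ the element $J^2$ lies in $\Z_q^\times$, and
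\[
(X+YJ)J=J^2Y+XJ,\qquad J^{-1}(X+YJ)=\bar Y+J^{-2}\bar XJ .
\]
On $\CO_q^\times$ we have $\xi=\ph=\eta^{-1}$. So $(1,J)$, $(J,1)$ and $(J,J)$
carry $\phi^0_q$ to the components at $q$ of rows two, three and four. Let
$J_c\in B_\A^\times$ be $J$ at the primes dividing $c$, and $1$ elsewhere. Define
operators
\[
A_\xi=D^t,\quad A_\eta=J_cD^s\ \text{ in the first factor},\qquad
A'_\xi=D'^t,\quad A'_\eta=J_cD'^s\ \text{ in the second}.
\]
We have shown that $\phi_{\chi\chi'}$ agrees with $A_\chi A'_{\chi'}\phi^0$ away
from $\ell$.

\emph{Step 3: the prime $\ell$.}
The component at $\ell$ is $\one_{R_0}=\phi^0_\ell$ in the first row, and
$\phi[\mu_1]\otimes\phi[\mu_2]$ in the others. By Lemma~\ref{lem:ell} we may
replace the latter by
$(1+\ell^{-1})\one_{R_n}=(1+\ell^{-1})(\varpi^n,\varpi^n)\phi^0_\ell$.

The vectors $F$ and $F'$ are fixed by $R_0^\times$, and $\xi_\ell$ is trivial.
The group $\CO_\ell^\times$ permutes the $|T|$ cosets in
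$R_0^\times\varpi^nR_0^\times/R_0^\times$ transitively. So inside
$\CP_{\xi^{\pm1}}$ we may replace $\varpi^n$ by $|T|^{-1}$ times the Hecke
operator of this double coset. That operator is $T(\ell^n)-T(\ell^{n-2})$, where
$T(\ell^i)$ has eigenvalue
$\ell^{i/2}(\alpha_\ell^i+\alpha_\ell^{i-2}+\dots+\alpha_\ell^{-i})$ and
$T(\ell^{-1})=0$. Thus $\varpi^n$ may be replaced by a scalar $\omega$ with
$\omega^2=(*)_{f,\ell}/(\ell^n(1+\ell^{-1})^2)$.

Put $x_\xi=\CP_\xi(A_\xi F)$ and $x_\eta=\CP_\eta(\varpi^nA_\eta F)$. Define
$x'_\xi$ and $x'_\eta$ likewise from $F'$, $A'$ and the inverse characters. Then
\[
\big(\CP_{\chi,\chi'}(\phi_{\chi\chi'})\big)=
\begin{pmatrix}
x_\xi x_\xi'&(1+\ell^{-1})\,\omega\,x_\xi x_\eta'\\
(1+\ell^{-1})\,\omega\,x_\eta x_\xi'&(1+\ell^{-1})\,x_\eta x_\eta'
\end{pmatrix}.
\]
The product of the off-diagonal entries is $(1+\ell^{-1})\omega^2$ times the
product of the diagonal ones. The factors $\ph(b)^{\pm1}$ from
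Lemma~\ref{lem:seesaw} cancel, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We evaluate the left side of Lemma~\ref{lem:seesaw} using \eqref{eq:binary}. This
gives
\begin{align*}
Z_{\xi\xi}&=(4\pi)^{2t}M^t\,\g{g_{\xi\Nm^t},\,f\cdot(\delta^tE)(Mz)},\\
Z_{\eta\eta}&=\ell^n\,(4\pi)^{2s}(M\ell^{2n})^s\,\g{g_{\eta\Nm^s},\,f\cdot(\delta^sE)(M\ell^{2n}z)},\\
Z_{\xi\eta}=Z_{\eta\xi}&=(4\pi)^{s+t}c^{m-1}N^{(s+t)/2}\,\g{g_\psi(c^2z),\,f\cdot(\delta^sg_\ph)(Nz)}.
\end{align*}
In the second line we used \eqref{eq:phi1}. Its terms with $i<n$ contribute
nothing, by (N) applied to $g_{\eta\Nm^s}$.

Let $W$ be an Atkin--Lehner matrix of determinant $N$ for the level
$Ndc^2\ell^{2n}$. Then $f|W=\pm f$. If $G$ has weight $w$, level $dc^2\ell^{2n}$
and character $\chi_K$, then $W$ exchanges $G(z)$ and $N^{w/2}G(Nz)$ up to sign.
Applying $W$ to both arguments in the third line, we get
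\[
Z_{\xi\eta}=Z_{\eta\xi}=\pm(4\pi)^{s+t}M^{(m-1)/2}\,I,\qquad
I=\g{f\cdot\delta^sg_\ph,\,g_\psi(Mz)}.
\]
Proposition~\ref{prop:rank} and Lemma~\ref{lem:RS} now give
\[
(4\pi)^{2s+2t}M^{m-1}I^2=\frac{(*)_{f,\ell}}{1+\ell^{-1}}\cdot
\frac{3^2\,\tilde L(\xi)\tilde L(\eta)}{4\pi^4d\,(4\pi)^{2k}M^2\ell^{2n}\,\Pi(dM)\,\Pi(dM\ell)} .
\]
Since $k+s+t=m-1$, this is the theorem.
\end{proof}

\section{$\CI$-adic Petersson inner products}

\subsection{Families of CM forms}\label{sec:families}

We return to the notation of the introduction. For $s\ge0$ divisible by $p-1$,
put $\eta_s=\eta\,(\varkappa^2/\Nm)^s$. With
$\Psi(\Fa)=\psi_a(\Fa)\varkappa(\Fa)^{-a}[\varkappa(\Fa)]$, define two series in
$\CI[[\mathsf q]]$:
\[
\Bg_\Psi=\sum_{(\Fa,\Fp\ell)=1}\Psi(\Fa)\,\mathsf q^{\Nm\Fa},\qquad
\BG_s=\sum_{(\Fa,\Fp c\ell)=1}\Psi(\Fa)\,\eta_s(\Fa)^{-1}\mathsf q^{\Nm\Fa}.
\]
The first is an ordinary $\CI$-adic newform of tame level $d\ell^{2n}$. The
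series $\BG_0$ is the CM family $\Bg_\Phi$, with its weight shifted by $k$.

Let $m\ge k+1+2s$ be admissible. Theorem~\ref{thm:triple} applies to
$\psi=\psi_m$, $\ph=\psi_m\eta^{-1}\varkappa^{-2s}$ and $t=m-k-1-s$. The two
characters appearing in it are $\xi_{m-s}$ and $\eta_s$. Put
\[
h=g_\psi,\quad \alpha=\psi(\Fpb),\quad\beta=\psi(\Fp),\qquad
g=\delta^sg_\ph,\quad\alpha'=p^s\ph(\Fpb),\quad\beta'=p^s\ph(\Fp).
\]
Then $\alpha$ is a $p$-adic unit, and
\begin{equation}\label{eq:roots}
\alpha\beta=p^{m-1},\qquad\alpha'\beta'=p^{m-k-1},\qquad
\beta'/\alpha=\xi_{m-s}(\Fpb)^{-1},\qquad\alpha'/\alpha=\eta_s(\Fpb)^{-1}.
\end{equation}
Let $UG(z)=\frac1p\sum_{i\bmod p}G(\frac{z+i}p)$ and $VG(z)=G(pz)$. We have
$Ug=(\alpha'+\beta')g-\alpha'\beta'Vg$, and likewise for $h$ and, when $r_0=0$,
for $f$. Put
\[
h^\sharp=h-\beta Vh,\qquad h^\flat=h-\alpha Vh,\qquad g^\sharp=g-\beta'Vg .
\]
These have $U$-eigenvalues $\alpha$, $\beta$ and $\alpha'$. Comparing
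coefficients gives $P_m(\Bg_\Psi)=h^\sharp$ and
$P_m(\BG_s)=(\mathsf q\frac d{d\mathsf q})^s(g_\ph-\ph(\Fp)Vg_\ph)$.

\subsection{Hida's linear functional}\label{sec:hida}

Let $G$ be a nearly holomorphic cusp form of weight $m$, character $\chi_K$ and
level $d\ell^{2n}M_0p^i$, with holomorphic projection $G^{\rm hol}$. Following
\cite{Col}, let $\tr G$ be the trace of $G^{\rm hol}(z/M_0)$ from
$\Gamma_0(d\ell^{2n}M_0p^i)\cap\Gamma^0(M_0)$ to $\Gamma_0(d\ell^{2n}p^i)$. The
index is $M_0^2\,\Pi(M_0)$. So for holomorphic cusp forms $h'$ of tame level
$d\ell^{2n}$,
\begin{equation}\label{eq:trace}
\g{\tr G,h'}=M_0^{m+2}\,\Pi(M_0)\,\g{G,h'(M_0z)} .
\end{equation}
When $p$ divides the level we have $\g{UG,G'}=p^m\g{G,VG'}$, so $\tr$ commutes
with $U$. Let $e$ be the ordinary projector, and let $\lambda(G)$ be the
coefficient of $h^\sharp$ in the eigenspace decomposition of $e\tr G$. Then
$\lambda(UG)=\alpha\lambda(G)$.

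Let $\mathbf S$ be the module of ordinary $\CI$-adic cusp forms of tame level
$d\ell^{2n}M_0$ with the character of $\Bg_\Psi$. We use the following standard
results of Hida \cite{Hid88}; see also \cite[Chapters 7 and 10]{Hid93} and
\cite[\S2]{DR}.
\begin{itemize}
\item[(H1)] $\mathbf S$ is finitely generated over $\CI$. Its specializations at
an admissible $m$ are classical ordinary cusp forms of weight $m$ and level
$d\ell^{2n}M_0p$.
\item[(H2)] Let $1_{\Bg_\Psi}$ be the idempotent of $\Bg_\Psi$ in the Hecke
algebra over $\operatorname{Frac}\CI$. Then
$\boldsymbol\lambda(\mathbf F)=a(1,1_{\Bg_\Psi}\tr\mathbf F)$ is an $\CI$-linear
map $\mathbf S\to\operatorname{Frac}\CI$. Its values are regular at admissible
$P_m$, and $P_m\boldsymbol\lambda(\mathbf F)=\lambda(P_m\mathbf F)$.
\item[(H3)] $e(f\BG_s)$ lies in $\mathbf S$. Its specialization at an admissible
$m$ is $e(f\cdot P_m\BG_s)$, and this equals $e\big((fg^\sharp)^{\rm hol}\big)$
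if $m\ge k+1+2s$.
\end{itemize}

We also need Katz's $p$-adic $L$-function \cite{Kat}, \cite[II.4]{dS}, in the
normalization of \cite{Col}. There are periods $\Omega_\infty,\Omega_p$ and an
element $\mathcal K\in\CI^\ur$ such that, for admissible $m$,
\[
P_m(\mathcal K)=\Omega^{2m-2}\Big(1-\frac\beta\alpha\Big)\Big(1-\frac\beta{p\alpha}\Big)
(m-1)!\,\Big(\frac\pi{2\sqrt d}\Big)^{m-2}L(\psi_m/\psi_m^c,1).
\]
Here $\psi_m^c(\Fa)=\psi_m(\bar\Fa)$. Put $H=(1+\ell^{-1})h_K\mathcal K$.

\begin{defn}
We set $\BX_s=H\cdot\boldsymbol\lambda(e(f\BG_s))\in\operatorname{Frac}\CI^\ur$,
and $\g{f\Bg_\Phi,\Bg_\Psi}=\BX_0$.
\end{defn}

The element $\g{f^\rho\Bg_{\Phi^\rho},\Bg_{\Psi^\rho}}$ is defined in the same way
from the complex conjugates of $f$, $g_{\ph_{m-k}}$ and $g_{\psi_m}$, for
admissible $m$. All these forms have real coefficients, so it also equals
$\BX_0$.

\begin{lem}\label{lem:H}
For admissible $m$,
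\[
P_m(H)=\Omega^{2m-2}\Big(1-\frac\beta\alpha\Big)\Big(1-\frac\beta{p\alpha}\Big)
\frac{2^m\pi^{2m-1}w_K}{3\,\sqrt d^{\,m-3}}\,\Pi(d\ell)\,\g{h,h}.
\]
\end{lem}

\begin{proof}
Write $h=\sum b_r\e(rz)$. The character $\psi/\psi^c$ is ramified at $\ell$,
since $\nu^2\ne1$, and it takes the value $1$ on the primes dividing $d$.
Comparing Euler factors gives
\[
\sum_r\frac{b_r^2}{r^{\sigma+m-1}}=
\frac{\zeta_K(\sigma)L(\psi/\psi^c,\sigma)}{\zeta(2\sigma)}\prod_{q\mid d}(1+q^{-\sigma})^{-1}.
\]
By Rankin's formula \cite[\S2]{Shu}, the left side has residue
$(4\pi)^m\g{h,h}/(m-1)!$ at $\sigma=1$. The residue of $\zeta_K$ is
$2\pi h_K/(w_K\sqrt d)$, and $\zeta(2)=\pi^2/6$. Solve for
$h_KL(\psi/\psi^c,1)$ and substitute.
\end{proof}

\subsection{Euler factors at $p$}

\begin{prop}\label{prop:euler}
With the notation of \S\ref{sec:families}, and with $g^{[p]}=g-VUg$, we have
\begin{align}
\lambda(fg^\sharp)&=\frac{\CE(\beta'/\alpha)}{(1-\beta/\alpha)(1-\beta/p\alpha)}
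\Big(\frac{p^m}\alpha\Big)^{r_0}M_0^{m+2}\,\Pi(M)\,\frac{\g{fg,h(Mz)}}{\g{h,h}},\label{eq:euler1}\\
\lambda(fg^{[p]})&=\CE(\alpha'/\alpha)\,\lambda(fg^\sharp).\label{eq:euler2}
\end{align}
\end{prop}

\begin{proof}
Since $U(F_1\cdot VF_2)=UF_1\cdot F_2$, we have the rule
\begin{equation}\label{eq:rule}
\alpha\,\lambda(F_1\cdot VF_2)=\lambda(UF_1\cdot F_2).
\end{equation}

Suppose first that $r_0=0$. Put $x_0=\lambda(fg)$, $x_1=\lambda(f\cdot Vg)$ and
$x_2=\lambda(Vf\cdot g)$. By \eqref{eq:rule},
\[
\alpha x_1=a_px_0-p^{k-1}x_2,\qquad\alpha x_2=(\alpha'+\beta')x_0-\alpha'\beta'x_1 .
\]
Eliminating $x_2$ gives
$(\alpha^2-p^{m-2})x_1=(\alpha a_p-p^{k-1}(\alpha'+\beta'))x_0$. Hence
\[
\lambda(fg^\sharp)=x_0-\beta'x_1=\frac{\CE(\beta'/\alpha)}{1-\beta/p\alpha}\,x_0 .
\]
The form $\tr(fg)$ has the same level as the newform $h$, and
$h=(\alpha h^\sharp-\beta h^\flat)/(\alpha-\beta)$. So
$x_0=(1-\beta/\alpha)^{-1}\g{\tr(fg),h}/\g{h,h}$, and \eqref{eq:euler1} follows
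from \eqref{eq:trace}.

Now suppose that $r_0\ge1$. Then $Uf=a_pf$, so \eqref{eq:rule} gives
$\lambda(fg^\sharp)=\CE(\beta'/\alpha)\lambda(fg)$. The form
$G=(U-\beta)U^{r_0-1}\tr(fg)$ has level $d\ell^{2n}p$. As $U-\beta$ kills
$h^\flat$, the component of $G$ in the span of $h$ and $Vh$ is
$(\alpha-\beta)\alpha^{r_0-1}\lambda(fg)h^\sharp$. We pair $G$ with $h$, and move
$U$ to the other side. The term involving $V^{r_0-1}h$ vanishes by
\eqref{eq:trace} and (N), because $f$ is new at $p$. This leaves
\[
(\alpha-\beta)\alpha^{r_0-1}\lambda(fg)\,\g{h^\sharp,h}=p^{mr_0}M_0^{m+2}\,\Pi(M_0)\,\g{fg,h(Mz)} .
\]
From $Uh=(\alpha+\beta)h-p^{m-1}Vh$ and $\g{Uh,h}=p^m\g{h,Vh}$, in which all
products are real, we get $\g{Vh,h}=\frac{\alpha+\beta}{p^{m-1}(p+1)}\g{h,h}$.
Hence $\g{h^\sharp,h}=\frac{1-\beta/p\alpha}{1+p^{-1}}\g{h,h}$, and
\eqref{eq:euler1} follows.

For \eqref{eq:euler2}, put $f^{[p]}=f-VUf=\CE(V)f$. The operator $U$ kills
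$f^{[p]}$ and $g^{[p]}$, while $f-f^{[p]}$ and $g^\sharp-g^{[p]}$ lie in the image
of $V$. So \eqref{eq:rule} gives
$\lambda(fg^{[p]})=\lambda(f^{[p]}g^{[p]})=\lambda(f^{[p]}g^\sharp)$. It also
gives $\lambda(VF_1\cdot g^\sharp)=(\alpha'/\alpha)\lambda(F_1g^\sharp)$, which
finishes the proof.
\end{proof}

\section{Constructing the $p$-adic $L$-function}

\subsection{The equation for $p$-adic values}

\begin{prop}\label{prop:values}
Let $s\geq0$ be divisible by $p-1$, let $m\ge k+1+2s$ be admissible, and put
$\xi=\xi_{m-s}$. Then
\[
P_m(\BX_s)^2=\frac{M_0^{m+3}}{2^2\ell^{2n}}\,(*)_{f,\ell}\,
\Big(\frac{p^k}{\xi(\Fpb)\eta_s(\Fpb)}\Big)^{r_0}\CE\big(\xi(\Fpb)^{-1}\big)^2\,
L^\circ(\xi)\,L^\circ(\eta_s).
\]
\end{prop}

\begin{proof}
By (H2), (H3), Lemma~\ref{lem:H} and \eqref{eq:euler1},
\[
P_m(\BX_s)=\Omega^{2m-2}\,\frac{2^m\pi^{2m-1}w_K}{3\,\sqrt d^{\,m-3}}\,
\CE(\beta'/\alpha)\Big(\frac{p^m}\alpha\Big)^{r_0}M_0^{m+2}\,\Pi(dM\ell)\,\g{fg,h(Mz)} .
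\]
Squaring and inserting Theorem~\ref{thm:triple}, we get
\[
P_m(\BX_s)^2=\frac{M_0^{m+3}}{2^2\ell^{2n}}\,(*)_{f,\ell}
\Big(\frac{p^{m-1}}{\alpha^2}\Big)^{r_0}\CE(\beta'/\alpha)^2\cdot
w_K^2\,\Omega^{4m-4}\Big(\frac\pi{2\sqrt d}\Big)^{2m-4}\tilde L(\xi)\tilde L(\eta_s).
\]
The part after the dot is $L^\circ(\xi)L^\circ(\eta_s)$. Now use
\eqref{eq:roots}.
\end{proof}

\subsection{Absence of poles}\label{sec:poles}

We view elements of $\operatorname{Frac}\CI^\ur$ as meromorphic functions on the
disc of continuous characters $P:\Gamma'\to\C_p^\times$. By Weierstrass
preparation, a nonzero element has finitely many zeros and poles, and it lies in
$\CI^\ur[1/p]$ if it has no poles.

\begin{prop}\label{prop:poles}
The element $\BX_0$ lies in $\CI^\ur[1/p]$.
\end{prop}

\begin{proof}
We may assume that $\BX_0\ne0$. Then $L^\circ(\eta)\ne0$ by
Proposition~\ref{prop:values}. By (H1) the values of $\boldsymbol\lambda$ have a
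common denominator. So there is one finite set $\Sigma$ that contains the poles
of every $\BX_s$.

We first show that $\BX_s\ne0$ for infinitely many $s$. Fix an admissible $m$
with $P_m(\BX_0)\ne0$, and let $s=(p-1)p^i$ with $i\to\infty$. The coefficients
of $P_m(\BG_s)$ converge uniformly to those of $g^{[p]}$, where
$g=g_{\ph_{m-k}}$. So $e(f\cdot P_m\BG_s)$ tends to $e(fg^{[p]})$, inside the
finite-dimensional space of (H1). By \eqref{eq:euler2},
\[
P_m(\BX_s)\longrightarrow\CE\big(\eta(\Fpb)^{-1}\big)\,P_m(\BX_0).
\]
The limit is nonzero. Indeed $\eta(\Fpb)$ has complex absolute value $p^{k/2}$,
while the reciprocal roots of $\CE$ have absolute value at most $p^{(k-1)/2}$.

Next, for fixed $s$ and all large admissible $m$, Proposition~\ref{prop:values}
gives
\[
P_{m+s}(\BX_s)^2=A_s\,P_m(\BX_0)^2,\qquad
A_s=M_0^s\Big(\frac{\eta(\Fpb)}{\eta_s(\Fpb)}\Big)^{r_0}\frac{L^\circ(\eta_s)}{L^\circ(\eta)} .
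\]
Hence $\BX_s(P\cdot P_s)^2=A_s\BX_0(P)^2$ identically in $P$, and $A_s\ne0$
whenever $\BX_s\ne0$. If $P$ were a pole of $\BX_0$, then $\Sigma$ would contain
$P\cdot P_s$ for infinitely many $s$. These points are distinct and $\Sigma$ is
finite, so there is no pole.
\end{proof}

\subsection{The $p$-adic $L$-function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both Petersson products equal $\BX_0$, which lies in $\CI^\ur[1/p]$ by
Proposition~\ref{prop:poles}. By definition,
\[
L_p^*(f,\eta^{-1},0)\,L_p(f,\xi_m^{-1},0)=c^{2m+6}\,\ell^{2n(k+4)}
\Big(\frac{p^k}{\xi_m(\Fpb)}\Big)^{r_0}\CE\big(\xi_m(\Fpb)^{-1}\big)^2L^\circ(\xi_m)L^\circ(\eta).
\]
Since $M_0=c^2N_0$, Proposition~\ref{prop:values} with $s=0$ says that
\[
P_m\big(\CC\,\BX_0^2\big)=(*)_{f,\ell}\cdot L_p^*(f,\eta^{-1},0)\cdot L_p(f,\xi_m^{-1},0)
\]
for every admissible $m$. If $(*)_{f,\ell}\,L_p^*(f,\eta^{-1},0)=0$, then $\BX_0$
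has infinitely many zeros, and so vanishes. Otherwise, dividing $\CC\,\BX_0^2$ by
this constant gives an element of $\CI^\ur[1/p]$ with the values that define
$\CL(f,\Xi^{-1})$.
\end{proof}

Collins also quotes \cite{HT93,HT94,Rub} to identify his normalizing element with
a congruence number of $\Bg_\Psi$, which removes any power of $p$ from the
denominators of his two Petersson products. We have neither used nor reproved
that identification. Wherever it applies it combines with
Theorem~\ref{thm:main} just as it does in \cite{Col}.

\end{document}
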